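\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pd}{\mathcal{P}_d}
\newcommand{\hp}{\mathcal{P}}
\newcommand{\hq}{\mathcal{Q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ta}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wisv}{\mathrm{Wishart}^{-1}}
\newcommand{\Tr}{\widetilde{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
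\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Inverse-Wishart polymers by time reversal]{Stationary inverse-Wishart polymers by time reversal and self-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand and Ouyang found stationary measures for the inverse-Wishart polymer on a quadrant and on a strip. We give a short proof of their theorems, for the full range of parameters and with inhomogeneities. One pointwise identity shows that reversing time amounts to inverting the matrices and changing the signs of the boundary parameters. The results for the quadrant and for the equilibrium strip follow from this identity alone. The two-layer measure of the maximal current regime is obtained by applying it twice, with a Laplace self-duality of the polymer in between.
\end{abstract}

\maketitle
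\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Preface}
The log-gamma polymer was introduced by Sepp\"al\"ainen \cite{Sep}, who showed that multiplicative random walks are stationary for it on the quadrant. On a strip with two open boundaries, random walks are stationary only for special boundary parameters. For the other parameters, Barraquand, Corwin and Yang \cite{BCY} described the stationary measure using a Gibbs measure with two layers. Wide strip limits of this measure are studied in \cite{BW,Ouy}. Its analogue for the open KPZ equation was established for all boundary parameters in \cite{DGR}, and a short proof through the open exclusion process is given in \cite{SY}.

\bigskip
Arista, Bisi and O'Connell \cite{ABO} defined a version of the polymer whose partition functions are positive definite matrices. Krajenbrink and Le Doussal \cite{KLD} derived a stationary measure on the quadrant, at a physics level of rigor, from a time reversal symmetry of a dynamical action. Barraquand and Ouyang \cite{BO} proved this prediction and also treated the strip. To our knowledge, theirs is the only earlier rigorous proof in the matrix case.

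\bigskip
The proof in \cite{BO} follows the method of \cite{BCY}. It establishes Cauchy and Littlewood identities for two layers, builds a Markov dynamics on both layers from them, and identifies the polymer as a marginal of that dynamics. The construction is then repeated with one layer for the equilibrium regime, and the quadrant is reached by embedding rectangles in a strip. The normalization constant is bounded by an induction which uses the symmetry of skew Whittaker functions.

\bigskip
The proof below involves no dynamics other than the polymer itself, and no embedding. It rests on two observations, each of which covers bulk and boundary updates together.
\begin{enumerate}
\item With respect to a one-layer product weight, the time reversal of the polymer with boundary parameters $(u,v)$ is the polymer for the inverse matrices with parameters $(-u,-v)$ (Lemma \ref{lem:reversal}).
\item The polymer is self-dual for the Laplace kernel, because its disorder is orthogonally invariant (Lemma \ref{lem:duality}).
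\end{enumerate}
The first gives the theorems for the quadrant and the equilibrium strip. Together they show that the Laplace transform of the one-layer weight is harmonic for the reversed polymer. This Laplace transform is the integral over the second layer, and the theorem for the maximal current regime follows in two lines. The normalization constant is bounded by the Cauchy--Schwarz inequality.

\subsection{Inverse-Wishart polymer on $\ZZ_{\geq0}^2$}
\subsubsection{Notations}
Fix $d\geq1$ and put $\delta=\frac{d-1}{2}$. Let $\pd$ be the set of real symmetric positive definite $d\times d$ matrices. We write $\abs{x}$ for the determinant, $w\star x=x^{1/2}wx^{1/2}$, and
$$\d\mu(x)=\abs{x}^{-\frac{d+1}{2}}\prod_{i\leq j}\d x_{ij}.$$
Products of copies of $\mu$ are also denoted by $\mu$. For $a\in\RR$ and $x,y\in\pd$, let
\begin{equation}\label{eq:k}
k_a(x,y)=\abs{xy^{-1}}^{a}e^{-\tr[xy^{-1}]}.
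\end{equation}
For $a>\delta$, the law $\Wisv(a)$ has density $k_a(\id,\cdot)/\Gamma_d(a)$ with respect to $\mu$, where $\Gamma_d$ is the $d$-variate gamma function. The inverse of such a matrix is a Wishart matrix.

Initial data may be distributed according to a $\sigma$-finite measure. The law of a family of partition functions then means the image of the product of this measure with the law of the disorder.

\subsubsection{The model and its stationary measure}
\begin{definition}\label{def:quadrant}
Let $\mathbf b_k=(k,0)$ and $\mathbf b_{-k}=(0,k)$ for $k\geq0$. Given boundary data $Z(\mathbf b_k)=B_k$, $k\in\ZZ$, and independent matrices $W(n,m)\sim\Wisv(2\ta)$, set
\begin{equation}\label{eq:rec}
Z(n,m)=W(n,m)\star\big(Z(n-1,m)+Z(n,m-1)\big),\qquad n,m\geq1.
\end{equation}
A law for $(B_k)_{k\in\ZZ}$ is stationary if $\big(Z(\mathbf b_k+(l,l))\big)_{k\in\ZZ}$ has this same law for all $l\geq0$.
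\end{definition}

Suppose that $\ta\pm u>\delta$ and $M\geq0$. Take independent matrices $X_k\sim\Wisv(\ta-u)$ for $k>0$ and $X_k\sim\Wisv(\ta+u)$ for $k\leq0$. Let $\mathbf B^{\ta,u}_{-M,\mu}$ be the law of the sequence generated from $B_{-M}\sim\mu$ by
$$B_{k-1}=X_k\star B_k\ \ (k\leq -M),\quad B_k=X_k^{-1}\star B_{k-1}\ \ (-M<k\leq0),\quad B_k=X_k\star B_{k-1}\ \ (k>0).$$

\begin{theorem}[{\cite[Theorem 1.10]{BO}}]\label{thm:quadrant}
The measure $\mathbf B^{\ta,u}_{-M,\mu}$ does not depend on $M$, and it is stationary for the model on the quadrant.
\end{theorem}
Theorem \ref{thm:quadrant} is deduced from its inhomogeneous version, Theorem \ref{thm:quadrant-inh}, in Section \ref{subsec:quadrant}.

\subsection{Model on a strip}
\begin{definition}\label{def:strip}
Let $N\geq1$. On the strip $\{(n,m):m\leq n\leq m+N\}$, prescribe $Z(i,0)=x_i$ for $0\leq i\leq N$. For $m\geq1$, define $Z(n,m)$ by \eqref{eq:rec}, leaving out any term indexed outside the strip. The matrices $W(n,m)$ are independent and inverse-Wishart, with parameter $\ta+u$ if $n=m$, $\ta+v$ if $n=m+N$, and $2\ta$ otherwise. A law for $(x_0,\dots,x_N)$ is stationary if every row $\big(Z(m+i,m)\big)_{0\leq i\leq N}$ has this law.
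\end{definition}

\begin{theorem}[Equilibrium regime, {\cite[Theorem 1.19]{BO}}]\label{thm:eq}
If $u+v=0$ and $\ta\pm u>\delta$, then the inverse-Wishart random walk
$$\prod_{i=1}^N\frac{k_{\ta-u}(x_{i-1},x_i)}{\Gamma_d(\ta-u)}\,\d\mu(x)$$
is stationary.
\end{theorem}

For $x,y\in\pd^{N+1}$, define the two-layer weight
$$\wt(x,y)=\abs{y_0x_0^{-1}}^u\abs{y_Nx_N^{-1}}^v\prod_{i=1}^Nk_\ta(x_{i-1},x_i)\,k_\ta(y_{i-1},y_i)\,e^{-\tr[y_ix_{i-1}^{-1}]}.$$
Once $x_0$ is fixed and the weight is normalized, this is the two-layer matrix Whittaker process of \cite{BO}, whose layers $\lambda_1,\lambda_2$ are our $x,y$.

\begin{theorem}[Maximal current regime, {\cite[Theorem 1.22]{BO}}]\label{thm:mc}
Assume that $u+v$, $2\ta$, $\ta+u$ and $\ta+v$ all exceed $\delta$. Then the integral $\mathcal Z$ of $\wt$ over all variables except $x_0$ is finite and independent of $x_0$, and the measure
$$\frac1{\mathcal Z}\Big(\int\wt(x,y)\,\d\mu(y)\Big)\d\mu(x)$$
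is stationary.
\end{theorem}
Theorems \ref{thm:eq} and \ref{thm:mc} are the special cases of Theorems \ref{thm:eq-inh} and \ref{thm:mc-inh} in which all $\ta_i$ are equal and the paths are horizontal.

\subsection{Origin of the ideas}
The measures above, and the device of updating a down-right path one vertex at a time, are taken from \cite{Sep,BCY,BO}. Lemma \ref{lem:reversal} is a pointwise form of the one-layer identities in \cite[Section 3.1]{BO}, extended to arbitrary real boundary parameters. The idea of combining time reversal with matrix inversion appears for the quadrant in \cite{KLD}, and time reversal is also an ingredient of \cite{DGR}. Duality for scalar linear systems is classical \cite[Chapter IX]{Lig}. The integral identity \eqref{eq:sym} behind our matrix duality is equivalent to the symmetry of the matrix Bessel function \cite{Her55,OC}, which \cite{BO} also use. Lemma \ref{lem:L2} is a case of Herz's majorization argument \cite{Her70}.

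What we add is the derivation of the second layer from reversal and self-duality, which we have not seen elsewhere even for $d=1$, and the bound on $\mathcal Z$. No result of \cite{BO} is used.

\subsection*{Outline of the rest of the paper}
Section \ref{sec:local} proves the two lemmas on one-step updates. Section \ref{sec:mc} treats the maximal current regime. Section \ref{sec:eq} treats the equilibrium regime and the quadrant. It uses neither self-duality nor Section \ref{sec:mc}.

\section{One-step updates}\label{sec:local}

\subsection{Preliminaries}
We use the standard facts that $\mu$ is invariant under $x\mapsto x^{-1}$ and under congruences $x\mapsto gxg^t$ with $g\in\mathrm{GL}_d(\RR)$; see \cite[Section 2]{OC}. Since $k_a(x,w\star x)=k_a(w^{-1}\star y,y)=k_a(\id,w)$, they imply that for $a>\delta$,
\begin{equation}\label{eq:mass}
\int k_a(x,y)\,\d\mu(y)=\int k_a(x,y)\,\d\mu(x)=\Gamma_d(a).
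\end{equation}
More precisely, if $W\sim\Wisv(a)$, then $W\star x$ has density $k_a(x,\cdot)/\Gamma_d(a)$ and $W^{-1}\star y$ has density $k_a(\cdot,y)/\Gamma_d(a)$.

All functions that we integrate are measurable with values in $[0,\infty]$. Tonelli's theorem therefore justifies every exchange of integrals.

\subsection{Inhomogeneous models and down-right paths}\label{subsec:paths}
Give the label $\alpha_n$ to each horizontal edge $\{(n-1,m),(n,m)\}$ and the label $\beta_m$ to each vertical edge $\{(n,m-1),(n,m)\}$. A down-right path $\hp=(\p_0,\dots,\p_N)$ has steps $(1,0)$ or $(0,-1)$. Let $\ga_i$ be the label of its $i$-th edge. Write $i^-$ for the index of the left or bottom end of this edge, and $i^+$ for the index of the other end. Thus $(i^-,i^+)=(i-1,i)$ for a horizontal edge and $(i^-,i^+)=(i,i-1)$ for a vertical one.

\begin{definition}[Inhomogeneous models]\label{def:inh}
On the quadrant, the inhomogeneous model is given by \eqref{eq:rec} with $W(n,m)\sim\Wisv(\alpha_n+\beta_m)$. Paths run from the vertical axis to the horizontal axis.

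On the strip, take $\alpha_n=\beta_n=\ta_n$ for an $N$-periodic sequence $(\ta_n)_{n\in\ZZ}$. Paths run from the left boundary to the right boundary. Initial data are given on an arbitrary path $\hp_\circ$, and $Z$ is defined above $\hp_\circ$ as in Definition \ref{def:strip}. The parameter of $W(n,m)$ is $\ta_m+u$ if $n=m$, $\ta_m+v$ if $n=m+N$, and $\ta_n+\ta_m$ otherwise.
\end{definition}

Call $j$ a \emph{valley} of $\hp$ if the height $n+m$ is smaller at $\p_j$ than at its one or two neighbours on the path. The \emph{flip} at $j$ replaces $\p_j$ by $\p_j+(1,1)$ and gives a new path $\hq$. If $0<j<N$, it exchanges the labels $\ga_j$ and $\ga_{j+1}$. Flips at $j=0$ or $j=N$ are made only on the strip, where they leave the labels unchanged.

Every path lying above $\hp$ is reached from $\hp$ by finitely many flips. Indeed, among the vertices which have yet to move, one of least height is a valley. On the quadrant we only compare paths with the same endpoints.

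For the rest of this section, fix a flip $\hp\to\hq$ at $j$, and let
\begin{equation}\label{eq:qp}
(q,p)=\begin{cases}
(\ga_j+\ga_{j+1},\ \ga_j+\ga_{j+1})&\text{if }0<j<N,\\
(\ga_1+u,\ \ga_1-u)&\text{if }j=0,\\
(\ga_N+v,\ \ga_N-v)&\text{if }j=N.
\end{cases}
\end{equation}
Note that \emph{replacing $(u,v)$ by $(-u,-v)$ exchanges $q$ and $p$}. For $x\in\pd^{N+1}$, let $x^{-1}=(x_i^{-1})_i$, let $S(x)=\sum_{|i-j|=1}x_i$, and let $x[z]$ be $x$ with $x_j$ replaced by $z$. For $a\in\RR$, define
\begin{align*}
T_af(x)&=\int k_a\big(S(x),z\big)\,f(x[z])\,\d\mu(z),\\
\Tr_af(x)&=\int k_a\big(S(x^{-1}),z^{-1}\big)\,f(x[z])\,\d\mu(z).
\end{align*}
The operator $\Tr_a$ is $T_a$ acting on the inverse matrices. By \eqref{eq:mass}, $T_a1=\Tr_a1=\Gamma_d(a)$ when $a>\delta$.

In both models, the partition functions along $\hq$ are obtained from those along $\hp$ by the update $x\mapsto x[W\star S(x)]$, where $W\sim\Wisv(q)$ has not been used before. The Markov operator of the flip is therefore $T_q/\Gamma_d(q)$.

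\subsection{Time reversal}
For arbitrary real labels and $u,v\in\RR$, define the one-layer weight
\begin{equation}\label{eq:rho}
\rho^{u,v}_\hp(x)=\abs{x_0}^{-u}\abs{x_N}^{-v}\prod_{i=1}^Nk_{\ga_i}(x_{i^-},x_{i^+}).
\end{equation}

\begin{lemma}[Time reversal]\label{lem:reversal}
For all $f,g\geq0$,
\begin{equation}\label{eq:reversal}
\int g\,(T_qf)\,\rho^{u,v}_\hp\,\d\mu=\int f\,(\Tr_pg)\,\rho^{u,v}_\hq\,\d\mu.
\end{equation}
If $j\neq0$, this also holds when $x_0$ is held fixed instead of being integrated.
\end{lemma}

\begin{proof}
It suffices to prove the pointwise identity
\begin{equation}\label{eq:pointwise}
\rho^{u,v}_\hp(x)\,k_q\big(S(x),z\big)=\rho^{u,v}_\hq(x[z])\,k_p\big(S(x^{-1}),x_j^{-1}\big),
\end{equation}
and then to integrate it against $g(x)f(x[z])$. Cancel the factors of \eqref{eq:rho} which involve neither $x_j$ nor $z$. Each side is then the product of
$$\abs{x_j}^{p}\,\abs{z}^{-q}\,e^{-\tr[x_jS(x^{-1})]-\tr[S(x)z^{-1}]}$$
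with determinants depending only on the neighbours of $j$. For $j=0$ these determinants give $\abs{x_1}^u$ on both sides, and for $j=N$ they give $\abs{x_{N-1}}^v$. For $0<j<N$, with $A=x_{j-1}$ and $B=x_{j+1}$, they give respectively
$$\abs{A}^{-\ga_j}\abs{B}^{-\ga_{j+1}}\abs{A+B}^{q}\qquad\text{and}\qquad\abs{A}^{\ga_{j+1}}\abs{B}^{\ga_j}\abs{A^{-1}+B^{-1}}^{q}.$$
These are equal because $A+B=A(A^{-1}+B^{-1})B$.
\end{proof}

\subsection{Self-duality}
For $x,y\in\pd^{N+1}$, define the Laplace kernel
$$D_\hp(x,y)=\exp\Big(-\sum_{i=1}^N\tr\big[y_{i^+}x_{i^-}^{-1}\big]\Big).$$

\begin{lemma}[Self-duality]\label{lem:duality}
For all $a\in\RR$,
$$\Tr_a\big[D_\hp(\cdot,y)\big](x)=T_a\big[D_\hq(x,\cdot)\big](y).$$
\end{lemma}

\begin{proof}
Let $A=S(x^{-1})$ and $B=S(y)$. The edges at $j$ contribute $e^{-\tr[Bx_j^{-1}]}$ to $D_\hp$ and $e^{-\tr[Ay_j]}$ to $D_\hq$. The other edges contribute a common factor, free of $x_j$ and $y_j$. After the substitution $z\mapsto z^{-1}$ on the left, the claim reads
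\begin{equation}\label{eq:sym}
\int k_a(A,z)e^{-\tr[Bz]}\,\d\mu(z)=\int k_a(B,z)e^{-\tr[Az]}\,\d\mu(z).
\end{equation}
Put $z=w\star A$ on the left and $z=w\star B$ on the right. The two sides become $\int k_a(\id,w)e^{-\tr[wC]}\,\d\mu(w)$, with $C=GG^t$ and $C=G^tG$ respectively, where $G=A^{1/2}B^{1/2}$. These two matrices are orthogonally conjugate, and the measure $k_a(\id,w)\,\d\mu(w)$ is invariant under orthogonal conjugation.
\end{proof}

\section{Maximal current regime of the model on a strip}\label{sec:mc}

\subsection{The stationary measure}
The two-layer weight of a path $\hp$ is
$$\wt_\hp(x,y)=\rho^{u,v}_\hp(x)\,D_\hp(x,y)\,\rho^{-u,-v}_\hp(y).$$
This is the weight in \cite[Definition 2.3]{BO}. Its first-layer marginal is
$$\pi_\hp=h_\hp\,\rho^{u,v}_\hp,\qquad\text{where}\quad h_\hp(x)=\int D_\hp(x,y)\,\rho^{-u,-v}_\hp(y)\,\d\mu(y).$$

\begin{theorem}[{\cite[Theorem 2.4]{BO}}]\label{thm:mc-inh}
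Assume that for all $i,l$,
\begin{equation}\label{eq:regime}
u+v,\quad\ta_i+\ta_l,\quad\ta_i+u,\quad\ta_i+v\ >\ \delta.
\end{equation}
\begin{enumerate}
\item If the initial data on $\hp_\circ$ have law $\pi_{\hp_\circ}\d\mu$, then the partition functions along any path $\hp$ above $\hp_\circ$ have law $\pi_\hp\,\d\mu$.
\item The integral $\mathcal Z=\int\pi_\hp(x)\prod_{i=1}^N\d\mu(x_i)$ is finite, and depends on neither $x_0$ nor $\hp$.
\end{enumerate}
Hence the measures $\mathcal Z^{-1}\pi_\hp\,\d\mu$, which are first layers of two-layer matrix Whittaker processes with $\mu$-distributed starting matrix, are carried to one another by the polymer.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:mc-inh} (1)]
It is enough to consider one flip $\hp\to\hq$. By \eqref{eq:regime}, we have $q>\delta$. Apply Lemma \ref{lem:duality}, and then Lemma \ref{lem:reversal} with parameters $(-u,-v)$ and $g=1$. This gives
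$$\Tr_ph_\hp(x)=\int T_p\big[D_\hq(x,\cdot)\big]\,\rho^{-u,-v}_\hp\,\d\mu=\int D_\hq(x,\cdot)\,(\Tr_q1)\,\rho^{-u,-v}_\hq\,\d\mu=\Gamma_d(q)\,h_\hq(x).$$
Now apply Lemma \ref{lem:reversal} with parameters $(u,v)$ and $g=h_\hp$. For all $f\geq0$,
\begin{equation}\label{eq:invariance}
\int(T_qf)\,\pi_\hp\,\d\mu=\int f\,(\Tr_ph_\hp)\,\rho^{u,v}_\hq\,\d\mu=\Gamma_d(q)\int f\,\pi_\hq\,\d\mu.
\end{equation}
Since $T_q/\Gamma_d(q)$ is the Markov operator of the flip, the claim follows.
\end{proof}

Nothing was required of $p$, which may be negative. This is why no analytic continuation is needed to cover all of \eqref{eq:regime}.

\subsection{The normalization constant}
Let $K_af(y)=\int f(x)k_a(x,y)\,\d\mu(x)$.

\begin{lemma}\label{lem:L2}
If $a>\delta/2$, then $k_a(\id,\cdot)\in L^2(\mu)$ and $K_a$ is bounded on $L^2(\mu)$.
\end{lemma}

\begin{proof}
The first claim holds because $k_a(\id,z)^2\leq k_{2a}(\id,z)$ and $2a>\delta$. For the second, write $y=\ell\ell^t$ with $\ell$ lower triangular with positive diagonal. The Jacobian of this decomposition is $2^d\prod_i\ell_{ii}^{d+1-i}$ \cite[Theorem 2.1.9]{Mui}, so $\d\mu(y)=2^d\prod_i\ell_{ii}^{-i}\,\d\ell$. By invariance under congruence,
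$$K_af(\ell\ell^t)=\int f\big((\ell s)(\ell s)^t\big)\,k_a(ss^t,\id)\,\d\mu(ss^t),$$
where $s$ is also lower triangular with positive diagonal. The map $\ell\mapsto\ell s$ has Jacobian $\prod_is_{ii}^{d+1-i}$ and multiplies $\ell_{ii}$ by $s_{ii}$. So the function $\ell\ell^t\mapsto f((\ell s)(\ell s)^t)$ has norm $\|f\|_2\prod_is_{ii}^{i-(d+1)/2}$. Minkowski's integral inequality gives
$$\|K_af\|_2\leq\|f\|_2\cdot2^d\int\prod_is_{ii}^{2a-\frac{d+1}{2}}\,e^{-\sum_{i\geq l}s_{il}^2}\,\d s.$$
The last integral is finite because $2a-\frac{d+1}{2}>-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mc-inh} (2)]
\textbf{Step 1: Independence of the choices.}
The weight $\wt_\hp$ is invariant under a simultaneous congruence of its $2N+2$ arguments. Fix one argument and integrate over the others. By invariance, the result does not depend on the fixed value. It does not depend on which argument is fixed either. Indeed, if $F$ is the integral of $\wt_\hp$ over all but two arguments, then $F(\id,z)=F(z^{-1},\id)$, and $\mu$ is invariant under inversion. Call the common value $\mathcal Z_\hp\in(0,\infty]$.

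For a flip $\hp\to\hq$ at $j$, take $f=\mathbf 1_{\{x_i\in E\}}$ in \eqref{eq:invariance}, with $i\neq j$ and $0<\mu(E)<\infty$. Then $T_qf=\Gamma_d(q)f$, so $\mathcal Z_\hp=\mathcal Z_\hq$. Any two paths lie below a common one, so $\mathcal Z_\hp$ does not depend on $\hp$.

\smallskip
\noindent\textbf{Step 2: Finiteness.}
Take the horizontal path with labels $\ta_1,\dots,\ta_N$, and fix $y_1=\id$. By \eqref{eq:mass}, integrating over $y_0$ and $x_N$ produces the constant $\Gamma_d(\ta_1+u)\Gamma_d(\ta_N+v)$. If $N=1$, what remains is $k_{u+v}(\id,x_0)$, which is integrable. If $N\geq2$, bound $e^{-\tr[y_ix_{i-1}^{-1}]}$ by $1$ for $1<i<N$. What remains is at most
\begin{equation}\label{eq:chains}
\Big[k_u(y_1,x_0)\prod_{i=1}^{N-1}k_{\ta_i}(x_{i-1},x_i)\Big]\cdot\Big[\prod_{i=2}^{N}k_{\ta_i}(y_{i-1},y_i)\;k_v(y_N,x_{N-1})\Big].
\end{equation}
These are two chains of kernels from $y_1$ to $x_{N-1}$, with no other variable in common. Subtract $t$ from every parameter in the first chain and add $t$ to every parameter in the second. This multiplies the chains by $\abs{y_1x_{N-1}^{-1}}^{-t}$ and $\abs{y_1x_{N-1}^{-1}}^{t}$, so \eqref{eq:chains} is unchanged.

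With $\ta_*=\min_i\ta_i$, condition \eqref{eq:regime} says exactly that $\min(u,\ta_*)+\min(v,\ta_*)>\delta$. We can therefore choose $t$ so that all the new parameters exceed $\delta/2$. After integration over its inner variables, each chain is a function of $x_{N-1}$ of the form $K_{a_N}\cdots K_{a_2}k_{a_1}(\id,\cdot)$ with all $a_i>\delta/2$. Both functions lie in $L^2(\mu)$ by Lemma \ref{lem:L2}, so their product is integrable.
\end{proof}

\begin{remark}
In \cite[Proposition 2.15]{BO}, finiteness is stated with no condition on $\ta_i+\ta_l$. Some such condition is needed. For $N=2$ nothing is discarded in Step 2, and multiplying $x_1$ and $y_2$ by a scalar $r\geq1$ multiplies \eqref{eq:chains} by at least $r^{-d(\ta_1+\ta_2)}$. As $\mu$ is scale invariant, $\mathcal Z=\infty$ when $\ta_1+\ta_2\leq0$. The stationarity theorems of \cite{BO} assume \eqref{eq:regime}, so their statements are not affected.
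\end{remark}

\section{Stationary measures for equilibrium systems}\label{sec:eq}

\subsection{Equilibrium regime of the model on a strip}
Let $v=-u$. Put $\ga_i^u=\ga_i-u$ on horizontal edges and $\ga_i^u=\ga_i+u$ on vertical edges, and suppose that these numbers exceed $\delta$. Writing $\abs{x_0}^{-u}\abs{x_N}^u=\prod_i\abs{x_ix_{i-1}^{-1}}^u$, we obtain
\begin{equation}\label{eq:R}
\bR^u_\hp(x):=\prod_{i=1}^N\frac{k_{\ga_i^u}(x_{i^-},x_{i^+})}{\Gamma_d(\ga_i^u)}=\frac{\rho_\hp^{u,-u}(x)}{\prod_i\Gamma_d(\ga^u_i)}.
\end{equation}
By \eqref{eq:mass}, for \emph{any} index $r$ and any value of $x_r$, this is the probability density of a random walk generated outwards from $x_r$. Its increments are inverse-Wishart on edges crossed from $i^-$ to $i^+$, and Wishart on edges crossed the other way. Thus $\bR^u_\hp\,\d\mu$ is the $\mathrm{Wishart}^{\pm}$ random walk of \cite{BO} with $\mu$-distributed reference matrix, wherever the reference point is placed.

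Suppose that the shifted labels exceed $\delta$ on both sides of a flip $\hp\to\hq$. If $0<j<N$, then $p=q=\ga_j^u+\ga_{j+1}^u$, and the flip permutes the numbers $\ga_i^u$. If $j\in\{0,N\}$, it replaces one of these numbers, equal to $p$, by $q$. In both cases Lemma \ref{lem:reversal} with $g=1$ becomes
\begin{equation}\label{eq:walk}
\int\frac{T_qf}{\Gamma_d(q)}\,\bR^u_\hp\,\d\mu=\int f\,\bR^u_\hq\,\d\mu.
\end{equation}
For $j\neq0$ this also holds with $x_0$ fixed. Iterating \eqref{eq:walk} over flips proves the following.

\begin{theorem}[{\cite[Theorem 3.6]{BO}}]\label{thm:eq-inh}
On the strip, assume that $u+v=0$ and $\ta_i\pm u>\delta$ for all $i$. If the initial data on $\hp_\circ$ have law $\bR^u_{\hp_\circ}\d\mu$, then the partition functions along any path $\hp$ above $\hp_\circ$ have law $\bR^u_\hp\,\d\mu$.
\end{theorem}

\subsection{The model on the quadrant}\label{subsec:quadrant}
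Let $\mathcal L_{m,n}=(\mathbf b_{-m},\dots,\mathbf b_n)$ be the path along the two axes.

\begin{theorem}[{\cite[Theorem 3.11 and Proposition 3.12]{BO}}]\label{thm:quadrant-inh}
On the quadrant, assume that all $\alpha_i$ and $\beta_i$ exceed $\delta$. Let $\nu$ be a $\sigma$-finite measure on $\pd$, and suppose that $(B_{-m},\dots,B_n)$ has law $\bR^0_{\mathcal L_{m,n}}(x)\,\d\nu(x_0)\prod_{i\geq1}\d\mu(x_i)$. Then the partition functions along any down-right path $\hp$ from $(0,m)$ to $(n,0)$ have law $\bR^0_{\hp}(x)\,\d\nu(x_0)\prod_{i\geq1}\d\mu(x_i)$.
\end{theorem}

\begin{proof}
The path $\hp$ is reached from $\mathcal L_{m,n}$ by flips with $0<j<N$. Apply \eqref{eq:walk} to each of them, with $u=0$ and $x_0$ fixed, and then integrate over $x_0$ against $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrant}]
Take $\alpha_i=\ta-u$ and $\beta_i=\ta+u$ for all $i$. By the description following \eqref{eq:R}, the marginal of $\mathbf B^{\ta,u}_{-M,\mu}$ on $\{-m,\dots,n\}$ is $\bR^0_{\mathcal L_{m,n}}\d\mu$ whenever $m\geq M$. These marginals determine the measure, because it is finite on $\{B_0\in E\}$ for every compact set $E$. In particular, it does not depend on $M$, and we may take $M=0$.

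Apply Theorem \ref{thm:quadrant-inh} with $\nu=\mu$ to the path with straight segments
$$(0,m+1)\to(1,m+1)\to(1,1)\to(n+1,1)\to(n+1,0),$$
and integrate out its two endpoints using \eqref{eq:mass}. This shows that $\big(Z(\mathbf b_k+(1,1))\big)_{-m\leq k\leq n}$ has law $\bR^0_{\mathcal L_{m,n}}\d\mu$ for all $m,n$, which is stationarity for $l=1$. The matrices $W(i,i')$ with $i,i'\geq2$ have not been used, so the general case follows by induction on $l$.
\end{proof}

\end{document}
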